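# A short proof of the operator-valued Bercovici–Pata theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belinschi, Popa and Vinnikov proved that the Boolean and the conditionally free convolution powers of a sequence of operator-valued distributions converge simultaneously, and they identified the limits. We prove this directly from the definitions. The $k$-th conditionally free power is the image of the $k$-th Boolean power under the time $1-1/k$ map of a flow on formal series. The time $1$ map is the Bercovici–Pata bijection, so the theorem follows from the continuity of the flow.

## 1. Introduction

**Known proofs.** The scalar theorem is due to Bercovici and Pata [BP]. The scalar conditionally free (c-free) theory is due to Krystek [K] and Wang [W]. The operator-valued theorem is the main result of Belinschi, Popa and Vinnikov [BPV, Theorem 4.5]. Their proof uses Voiculescu's analytic subordination theorem, convergence theorems for holomorphic maps between Banach spaces, and the Lévy–Hinčin theorem of Popa and Vinnikov [PV].

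The simplest other route known to me is the cumulant argument of [NS, Lecture 13]. Operator-valued c-free cumulants and related limit theorems are developed in [PV] and [GS]; see [AW] and [JL] for other independences. To give the full theorem, that route needs:

- moment–cumulant formulas, with nested evaluation over non-crossing partitions and separate rules for inner and outer blocks;
- the additivity theorems for Boolean, free and c-free cumulants;
- an asymptotic comparison of moments with cumulants;
- growth estimates between moments and cumulants in both directions.

**What is new.** The proof below uses none of these analytic or combinatorial tools. It rests on two elementary lemmas, one about a fixed-point equation and one about a geometric series. They express the three sequences in the theorem exactly, as invertible continuous images of a single sequence. All implications then follow at once, with no error terms and no separate treatment of the free case. The infinitesimality hypothesis of [BPV] is not needed, and limits that are not exponentially bounded are covered too.

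The proof occupies Sections 3–5. The statement in [BPV] presupposes two quoted facts: convolutions are positive, and the Bercovici–Pata map is a bijection onto the infinitely divisible pairs. Section 6 reproves both, so no work is left to citations.

**Credit for the ingredients.** The flow is a formal version, for pairs, of the Belinschi–Nica semigroup [BN]. See [A] for two states, and [ABFN] for an operator-valued construction by non-crossing partitions. The identity in Lemma 2 is a formal counterpart of [ABFN, (1.9)] and of the subordination formulas in [BPV, §2.3], and I do not claim it as new. Expanding into centered resolvents is the method of Haagerup [H] and Lehner [L], also used in [ABT] and [CJ]. Multilinear function series are due to Dykema [D].

## 2. Definitions and statement

Fix a unital inclusion $\mathcal B\subseteq\mathcal D$ of C\*-algebras. Put $\mathcal C=\mathcal D\oplus\mathcal B$, and embed $\mathcal B$ in $\mathcal C$ diagonally. For $c\in\mathcal C$, let $\hat c\in\mathcal B$ be its second coordinate. The map $c\mapsto\hat c$ is a contractive homomorphism that fixes $\mathcal B$.

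### Series

A *series* with values in an algebra $\mathcal A\supseteq\mathcal B$ is a sequence $F=(F_j)_{j\ge0}$ of $\mathbb C$-multilinear maps $F_j:\mathcal B^j\to\mathcal A$, where $F_0\in\mathcal A$. Elements of $\mathcal A$ are constant series. The series $z$ has the single nonzero coefficient $z_1(b)=b$. The product is
$$(FG)_j(b_1,\dots,b_j)=\sum_{i=0}^jF_i(b_1,\dots,b_i)\,G_{j-i}(b_{i+1},\dots,b_j).$$

If $W$ is $\mathcal B$-valued and $W_0=0$, the substitution $F\circ W$ has constant term $F_0$ and
$$(F\circ W)_j(b_1,\dots,b_j)=\sum F_l\big(W_{j_1}(b_1,\dots),\dots,W_{j_l}(\dots,b_j)\big).$$
The sum runs over all ways to cut $b_1,\dots,b_j$ into consecutive nonempty strings.

The usual rules for power series hold. Both operations are associative. The map $F\mapsto F\circ W$ is an algebra homomorphism that sends $z$ to $W$ and commutes with linear maps applied to the values. (A series is determined by its evaluations on strictly upper triangular matrices over $\mathcal B$, where these operations become ordinary multiplication and composition.) A series with constant term $1$ is invertible, by the geometric series. Finally, $Fz=Gz$ implies $F=G$: set the last argument equal to $1$.

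Let $\mathcal S$ be the set of $\mathcal C$-valued series whose coefficients are bounded multilinear maps. For $F\in\mathcal S$ put $\|F\|_r=\sum_j\|F_j\|r^j$. The definitions give
$$\|FG\|_r\le\|F\|_r\|G\|_r,\qquad \|F\circ W\|_r\le\|F\|_s\quad\text{if }\|W\|_r\le s. \tag{2.1}$$
Call $F$ *exponentially bounded* if $\|F\|_r<\infty$ for some $r>0$.

A sequence in $\mathcal S$ converges *in norm* if each coefficient converges in the norm of multilinear maps. It converges *in point-norm* if each coefficient converges in $\mathcal C$ at each fixed tuple. **Fix either meaning of convergence.** Everything below holds for both.

### Distributions

Let $\Sigma$ be the set of unital $\mathcal B$-bimodule maps $\lambda:\mathcal B\langle X\rangle\to\mathcal C$ that are *positive*, meaning that $[\lambda(p_i^*p_j)]_{i,j}\ge0$ for every finite family of polynomials. Writing $\lambda=(\mu,\nu)$ identifies $\Sigma$ with the set $\Sigma_{\mathcal B:\mathcal D}\times\Sigma_{\mathcal B}$ of [BPV].

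Unital bimodule maps correspond bijectively to $\mathcal C$-valued series through their moments
$$m(\lambda)_j(b_1,\dots,b_j)=\lambda(Xb_1X\cdots b_jX).$$
If $\lambda\in\Sigma$, then $m(\lambda)\in\mathcal S$. Indeed, by polarization $b\mapsto\lambda(p^*bq)$ is a linear combination of positive maps. So each moment is separately continuous, and hence bounded.

Convergence of distributions means convergence of their moment series. Positivity passes to limits. Let $\Sigma^0$ be the set of $\lambda\in\Sigma$ for which $m(\lambda)$ is exponentially bounded.

### Convolution powers

Let $\lambda=(\mu,\nu)\in\Sigma$. Let $\varepsilon:\mathcal B\langle X\rangle\to\mathcal B$ be the constant-term map in the *Boolean case*, and let $\varepsilon=\nu$ in the *c-free case*.

In $\mathcal A=\mathcal B\langle X_1,\dots,X_k\rangle$, call $p(X_i)$ *centered* if $\varepsilon(p)=0$. A *reduced word* is a product of centered factors in which neighbours involve different variables. As usual, the amalgamated free product $\mathcal A$ is the direct sum of $\mathcal B$ and the alternating tensor products, over $\mathcal B$, of the centered parts. So there is a unique unital bimodule map $\Theta:\mathcal A\to\mathcal C$ with
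$$\Theta\big(p_1(X_{i_1})\cdots p_r(X_{i_r})\big)=\lambda(p_1)\cdots\lambda(p_r) \tag{2.2}$$
on reduced words.

Condition (2.2) is the definition of Boolean independent, respectively c-free, copies of $\lambda$. In the c-free case its second coordinate says that the $X_i$ are free over $\mathcal B$. Put $S=X_1+\dots+X_k$. The distribution $p\mapsto\Theta(p(S))$ is denoted $\lambda^{\uplus k}$ in the Boolean case and $\lambda^{\boxplus k}$ in the c-free case. Both lie in $\Sigma$ (Proposition 3).

### The Bercovici–Pata map

Put $\beta(\lambda)=(1+m(\lambda)z)^{-1}m(\lambda)$. Then
$$M_\lambda:=\lambda\big((1-Xz)^{-1}\big)=1+m(\lambda)z=(1-\beta(\lambda)z)^{-1}. \tag{2.3}$$

The transforms $B_\lambda=(B_\mu,B_\nu)$ and $R_\lambda=({}^cR_{\mu,\nu},R_\nu)$ of [BPV] are defined by
$$B_\lambda=1-M_\lambda^{-1}=\beta(\lambda)z,\qquad R_\lambda\circ(z\hat M_\lambda)=B_\lambda\hat M_\lambda. \tag{2.4}$$
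The second equation determines $R_\lambda$, because $z\hat M_\lambda$ is $z$ plus terms of higher degree. As in [BPV, Definition 4.3], $\mathcal{BP}(\lambda)$ is the pair $\rho$ with $R_\rho=B_\lambda$.

The two generating pairs that [BPV] attach to $B_\mu$ and $B_\nu$ are the two coordinates of
$$\gamma_\lambda=\beta(\lambda)_0,\qquad \sigma_\lambda(b_1Xb_2\cdots Xb_j)=\beta(\lambda)_j(b_1,\dots,b_j).$$

**Theorem.** *Let $\lambda_n\in\Sigma$, and let $k_n\to\infty$ be positive integers. The following are equivalent.*

1. *$\lambda_n^{\uplus k_n}$ converges to some $\lambda\in\Sigma^0$.*
2. *$\lambda_n^{\boxplus k_n}$ converges to some element of $\Sigma^0$.*
3. *$\lambda_n^{\boxplus k_n}$ converges to $\mathcal{BP}(\lambda)$ for some $\lambda\in\Sigma^0$.*
4. *$k_n\,m(\lambda_n)\to\beta(\lambda)$ for some $\lambda\in\Sigma^0$. That is,*
$$k_n\lambda_n(X)\to\gamma_\lambda,\qquad k_n\lambda_n(Xb_1X\cdots b_jX)\to\sigma_\lambda(b_1X\cdots Xb_j)\quad(j\ge1).$$

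*The pair $\lambda$ is the same in (1), (3) and (4). The theorem also holds with $\Sigma$ in place of $\Sigma^0$ throughout.*

This contains [BPV, Theorem 4.5]; Section 7 comments on how (4) is printed there. The Boolean-to-free theorem is the case $\mathcal D=\mathcal B$, $\mu_n=\nu_n$.

## 3. Two flows

For a $\mathcal C$-valued series $g$, put $U_g=z(1-\hat gz)^{-1}$. For $t\in\mathbb R$ and $f\in\mathcal S$, define
$$\Psi_tf=(1-tfz)^{-1}f,$$
and let $\Phi_tf$ be the solution $g$ of
$$g=f\circ U_{tg}. \tag{3.1}$$

The coefficient of degree $j$ on the right of (3.1) involves only coefficients of $g$ of degree less than $j$. So the solution exists, is unique, and lies in $\mathcal S$. It is reached by iterating $g\mapsto f\circ U_{tg}$ from $g=0$, since the coefficient of degree $j$ is correct after $j+1$ steps.

**Lemma 1.** *Each of the families $\Psi_t$ and $\Phi_t$*

(a) *is a one-parameter group of maps of $\mathcal S$;*

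(b) *is jointly sequentially continuous in $(t,f)$;*

(c) *preserves exponential boundedness.*

*Proof.* (a) Both maps are the identity at $t=0$. The group law for $\Psi$ follows from
$$1-s(\Psi_tf)z=(1-tfz)^{-1}\big(1-(s+t)fz\big).$$

For $\Phi$, let $g=\Phi_tf$, $h=\Phi_sg$ and $W=U_{sh}$. Then $g\circ W=h$ and $W(1-s\hat hz)=z$, so
$$U_{tg}\circ W=W(1-t\hat hW)^{-1}=z(1-s\hat hz-t\hat hz)^{-1}=U_{(s+t)h}.$$
Substituting $W$ into (3.1) gives $h=f\circ U_{(s+t)h}$. Thus $h=\Phi_{s+t}f$.

(b) Each coefficient of $\Psi_tf$ or $\Phi_tf$ is built from $t$ and the coefficients of $f$ and $\hat f$ by finitely many sums, products and compositions of multilinear maps. These operations respect norm convergence. They also respect point-norm convergence, since a point-norm convergent sequence of bounded multilinear maps is uniformly bounded, by Banach–Steinhaus.

(c) Choose $C<\infty$ and $r>0$ with $\|f\|_{2r}\le C$, and shrink $r$ until $|t|Cr\le\frac12$. By (2.1), $\|\Psi_tf\|_r\le2C$. If $\|g\|_r\le C$, then $\|U_{tg}\|_r\le2r$, and so $\|f\circ U_{tg}\|_r\le C$. Iterating from $g=0$ gives $\|\Phi_tf\|_r\le C$. ∎

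The definitions of Section 2 now read
$$m(\lambda)=\Psi_1\beta(\lambda),\qquad \beta(\mathcal{BP}(\lambda))=\Phi_1\beta(\lambda). \tag{3.2}$$

The first formula holds because $\beta(\lambda)=\Psi_{-1}m(\lambda)$. For the second, put $U=z\hat M_\rho=U_{\beta(\rho)}$. By (2.4), the condition $R_\rho=B_\lambda$ means $(\beta(\lambda)\circ U)\,U=\beta(\rho)\,U$. Cancelling the last factor $U$ leaves (3.1) with $t=1$, $f=\beta(\lambda)$ and $g=\beta(\rho)$. In particular, $\mathcal{BP}(\lambda)$ exists and is unique as a unital bimodule map.

## 4. Convolution powers

**Lemma 2.** *For $\lambda\in\Sigma$ and $k\ge1$,*
$$\beta(\lambda^{\uplus k})=k\beta(\lambda),\qquad \beta(\lambda^{\boxplus k})=\Phi_{1-1/k}\big(k\beta(\lambda)\big).$$

*Proof.* Let $Y_1,\dots,Y_k$ be any series without constant term, and put $Z_i=(1-Y_i)^{-1}-1=Y_i+Y_i^2+\cdots$. Grouping each word in the $Y_i$ into maximal runs of one letter gives
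$$\Big(1-\sum_iY_i\Big)^{-1}=1+\sum_{r\ge1}\ \sum_{i_1\ne i_2,\ \dots,\ i_{r-1}\ne i_r}Z_{i_1}\cdots Z_{i_r}. \tag{4.1}$$
The sum is finite in each degree.

Write $\beta=\beta(\lambda)$. Let $a=0$ in the Boolean case and $a=\hat\beta$ in the c-free case. In both cases
$$Q:=\varepsilon\big((1-Xz)^{-1}\big)=(1-az)^{-1}.$$
Define $Y_i$ and $y$ by
$$1-Y_i=(1-X_iz)Q,\qquad 1-y=(1-\beta z)Q.$$
Then $Z_i=Q^{-1}(1-X_iz)^{-1}-1$ takes centered values. By (2.3), $\Theta(Z_i)=(1-y)^{-1}-1$.

By (2.2), applying $\Theta$ to the right side of (4.1) replaces every $Z_i$ by $(1-y)^{-1}-1$. The result is the right side of (4.1) with every $Y_i$ replaced by $y$. Therefore
$$\Theta\Big(\Big(1-\sum_iY_i\Big)^{-1}\Big)=(1-ky)^{-1}. \tag{4.2}$$

Put $T=1+(k-1)az$ and $W=zT^{-1}=U_{(1-k)a}$. Since $Y_i=(X_i-a)zQ$ and $y=(\beta-a)zQ$, we have
$$1-\sum_iY_i=(1-SW)\,TQ,\qquad 1-ky=(1-k\beta W)\,TQ.$$
The factor $TQ$ is invertible and $\mathcal B$-valued, so it cancels from (4.2):
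$$\Theta\big((1-SW)^{-1}\big)=(1-k\beta W)^{-1}.$$

Let $\beta'$ be the series $\beta(\cdot)$ of the distribution of $S$. Substituting $W$ for $z$ in (2.3) shows that the left side also equals $(1-(\beta'\circ W)W)^{-1}$. Hence
$$k\beta=\beta'\circ U_{(1-k)a}.$$
For $a=0$ this says $\beta'=k\beta$. For $a=\hat\beta$ it is (3.1) with $g=k\beta$, $f=\beta'$ and $t=1/k-1$. So $k\beta=\Phi_{1/k-1}\beta'$, and Lemma 1(a) finishes the proof. ∎

## 5. Proof of the theorem

Put $f_n=k_n\beta(\lambda_n)$. By Lemma 2 and (3.2),
$$m(\lambda_n^{\uplus k_n})=\Psi_1f_n,\qquad m(\lambda_n^{\boxplus k_n})=\Psi_1\Phi_{1-1/k_n}f_n,\qquad k_n\,m(\lambda_n)=\Psi_{1/k_n}f_n.$$

Under any of (1)–(4), one of these three sequences converges. Its limit is exponentially bounded; for (3) and (4) this follows from (3.2) and Lemma 1(c). Apply the inverse flows to that sequence. By Lemma 1, $f_n$ converges to an exponentially bounded series $f$. By Lemma 1 again, all three sequences converge, to the exponentially bounded series
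$$\Psi_1f,\qquad \Psi_1\Phi_1f,\qquad f.$$

Positivity passes to limits, so the first two are the moment series of some $\lambda,\rho\in\Sigma^0$. By (3.2), $f=\beta(\lambda)$ and $\rho=\mathcal{BP}(\lambda)$. Thus (1)–(4) all hold with this $\lambda$. No other $\lambda$ can occur, since $\beta$ and $\mathcal{BP}$ are injective by (3.2).

For the version with $\Sigma$, omit every mention of exponential boundedness. ∎

## 6. The two background facts

The first fact is due to Boca [Bo], Speicher [S] and, in the Boolean case, Popa and Vinnikov [PV]. We use the usual induction on reduced words.

**Proposition 3.** *The map $\Theta$ in (2.2) is positive. Hence $\lambda^{\uplus k}$ and $\lambda^{\boxplus k}$ lie in $\Sigma$.*

*Proof.* The positive maps $\lambda$ and $\varepsilon$ preserve adjoints, and therefore so does $\Theta$. Put $K(u,v)=\Theta(u^*v)-\Theta(u)^*\Theta(v)$. It suffices to show that $[K(u_i,u_j)]\ge0$ whenever each $u_i$ is a reduced word or lies in $\mathcal B$. We use induction on the maximal length.

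We have $K(u,v)=0$ if $u$ or $v$ lies in $\mathcal B$, or if $u$ and $v$ begin with different variables. So we may assume that $u_i=x_iv_i$, where the first factors $x_i=p_i(X_l)$ all involve the same variable, and each $v_i$ is a shorter reduced word or $1$.

Put $e_{ij}=\varepsilon(p_i^*p_j)$. The word $v_i^*(x_i^*x_j-e_{ij})v_j$ is reduced, so (2.2) gives
$$K(u_i,u_j)=\Theta(v_i)^*K(x_i,x_j)\,\Theta(v_j)+K(v_i,e_{ij}v_j).$$

The matrix $[K(x_i,x_j)]$ is positive, being a Schur complement of the positive matrix that $\lambda$ assigns to $1,p_1,p_2,\dots$. Since $[e_{ij}]\ge0$, we can write $e_{ij}=\sum_rc_{ri}^*c_{rj}$ with $c_{ri}\in\mathcal B$. The last term then gives the matrix $\sum_r[K(c_{ri}v_i,c_{rj}v_j)]$, which is positive by induction. ∎

The second fact is due to Popa and Vinnikov [PV]. It was not used above, and we deduce it from the theorem. Call $\rho\in\Sigma$ *infinitely divisible* if for each $k$ there is $\rho_k\in\Sigma$ with $\rho=\rho_k^{\boxplus k}$.

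**Corollary 4.** *$\mathcal{BP}$ is a bijection from $\Sigma$ onto the infinitely divisible pairs. It maps $\Sigma^0$ onto those that lie in $\Sigma^0$.*

*Proof.* Let $\lambda\in\Sigma$ and $s>0$. We first construct $\lambda_{(s)}\in\Sigma$ with $\beta(\lambda_{(s)})=s\beta(\lambda)$, by the rescaling of [PV, §2].

Give the algebraic tensor product $\mathcal B\langle X\rangle\otimes_{\mathcal B}\mathcal C$ the positive semidefinite form
$$\langle p\otimes c,q\otimes d\rangle=c^*\lambda(p^*q)d.$$
Let $\xi=1\otimes1$ and $Ph=\xi\langle\xi,h\rangle$. Then $P$ is a self-adjoint projection commuting with the left action of $\mathcal B$. Put $V=1+(\sqrt s-1)P$ and $\lambda_{(s)}(p)=\langle\xi,p(VXV)\xi\rangle$. This is an element of $\Sigma$, with moments
$$s\,\langle\xi,Xb_1V^2X\cdots b_jV^2X\xi\rangle .$$
Expand $V^2=1+(s-1)P$. Each occurrence of $P$ cuts the moment into a product, so
$$m(\lambda_{(s)})=s\sum_{l\ge0}\big((s-1)m(\lambda)z\big)^lm(\lambda)=s\Psi_{s-1}m(\lambda)=s\Psi_s\beta(\lambda)=\Psi_1(s\beta(\lambda)),$$
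as required.

By Lemma 2, $(\lambda_{(1/k)})^{\uplus k}=\lambda$ for every $k$. The theorem, in its version for $\Sigma$, gives $\mathcal{BP}(\lambda)\in\Sigma$. This holds for every $\lambda\in\Sigma$, and in particular for $\lambda_{(1/k)}$.

Multiplying (3.1) by $k$ shows that $k\Phi_1f=\Phi_{1/k}(kf)$. Hence
$$\beta\big(\mathcal{BP}(\lambda_{(1/k)})^{\boxplus k}\big)=\Phi_{1-1/k}\Phi_{1/k}\beta(\lambda)=\beta(\mathcal{BP}(\lambda)),$$
so $\mathcal{BP}(\lambda)$ is infinitely divisible.

Conversely, suppose $\rho=\rho_k^{\boxplus k}$ for all $k$. The theorem applied to $(\rho_k)$ gives $\rho=\mathcal{BP}(\lambda)$ for some $\lambda\in\Sigma$. Injectivity and the statement about $\Sigma^0$ follow from (3.2) and Lemma 1. ∎

In particular, every limit of powers $\lambda_n^{\boxplus k_n}$ with $k_n\to\infty$ is infinitely divisible. This recovers the Hinčin-type theorem of [BPV, §3].

## 7. On the printed form of condition (4)

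**The first moment.** The arXiv text of [BPV] omits the factor $k_n$ from the two first-moment limits in (4). This is a misprint. If $\lambda_n$ is the distribution of the constant $1/k_n$, then $\lambda_n(X)\to0$, while $\gamma_\lambda=1$.

**The mode of convergence.** In [BPV, Definition 2.6] and the comment after it, norm convergence (their condition (b)) is identified with point-norm convergence (their condition (b′)). These can differ when $\mathcal B$ is infinite dimensional, which is why we proved the theorem for each.

The same mode must be used in all four conditions. For example, take $\mathcal B=\mathcal D=C[0,1]$. Represent $b$ in $M_2(\mathcal B)$ as $\operatorname{diag}(b,\,b(1/n)1)$, and let $\mu_n=\nu_n$ be the distribution of
$$k_n^{-1/2}\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
with respect to the $(1,1)$ entry. The only nonzero coefficient of $k_n\beta(\lambda_n)$ is $b\mapsto b(1/n)1$. It converges in point-norm but not in norm. So (1)–(4) all hold in point-norm and all fail in norm.
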